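# Which gravitational wave modes of Nash gravity extend to exact solutions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this Letter we determine which linearized gravitational waves of Nash gravity approximate exact solutions. We prove that a spatially compact wave on Minkowski space is tangent to asymptotically flat exact solutions if and only if ten quadratic charges vanish. No further condition appears at any higher order, and the exact solutions can be chosen flat outside a spatially compact set. The same holds for every curvature-squared action other than pure $R^2$ and Weyl gravity, which gives a converse to the zero-energy theorem. In Nash gravity, the waves of general relativity and the pure breathing and pure longitudinal waves always extend. An isolated pure vector wave never does, although all eight modes occur in exact solutions. Once an Einstein-Hilbert term is added, every spatially compact wave extends.

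## Introduction

Observations of gravitational waves (GWs) from compact binaries [1] have made the number and polarization of wave modes a testable feature of a theory of gravity. These modes are usually read off from the linearized equations. This is justified only when the linear solutions approximate exact ones. In general relativity (GR) on flat space they do [2]; see Ref. [3] for a recent construction with controlled decay.

The linear waves of Nash's fourth-order theory [4] were studied by Channuie, Momeni and Al Ajmi [5]. They reported the waves of GR, together with a massive mode when an Einstein-Hilbert term is added. The full linear spectrum of such theories is known to contain eight modes [6,7]. At the nonlinear level, Boulware, Horowitz and Strominger [8] showed that isolated solutions of a class of scale-invariant theories have zero energy, although linearized solutions need not. Altas and Tekin [9] derived necessary second-order (Taub) conditions for general metric theories and left their sufficiency open. Avalos, Lira and Marque [10] likewise listed the analysis of the fourth-order constraint equations as open. For Einstein's equations with a compact Cauchy surface of constant mean curvature, sufficiency is due to Fischer, Arms, Marsden and Moncrief [11].

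In the present work we settle the question for spatially compact waves on flat space. The linear mode count and the necessity argument are standard. The new results, to our knowledge, are the sufficiency of the second-order conditions, including the degenerate case of symmetric waves, and the resulting selection rules.

## Nash gravity and wave-equation reduction

We use the signature $(-,+,+,+)$ and $R_{\mu\nu}=R^\rho{}_{\mu\rho\nu}$. Latin indices are spatial, an overdot means $\partial_t$, and a centered dot means full contraction. We consider

$$S=\frac12\int d^4x\sqrt{-g}\,\Big(\alpha R+2R_{\mu\nu}R^{\mu\nu}-(1-\beta)R^2\Big),\qquad \beta\neq\tfrac13 .\tag{1}$$

The original Nash theory has $\alpha=\beta=0$. The modified theory of Ref. [5] has $\alpha\neq0$ and $\beta=0$. The excluded value $\beta=1/3$ is Weyl gravity when $\alpha=0$. The equation of motion is

$$E_{\mu\nu}\equiv\Big(\Box+\frac\alpha2\Big)G_{\mu\nu}+\beta\,(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)R+q_{\mu\nu}(G)=0,\tag{2}$$

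where

$$q_{\mu\nu}(T)=2R_{\mu\rho\nu\sigma}T^{\rho\sigma}-\tfrac12g_{\mu\nu}R_{\rho\sigma}T^{\rho\sigma}+\beta R\big(T_{\mu\nu}-\tfrac14g_{\mu\nu}\operatorname{tr}T\big).$$

Since $q(T)$ is traceless for every $T$, the trace of Eq. (2) is

$$\Box R=m_0^2R,\qquad m_0^2=-\frac{\alpha}{2(1-3\beta)} .\tag{3}$$

We expand the density $\mathcal E^{\mu\nu}=\sqrt{-g}E^{\mu\nu}$ as $\mathcal E(\eta+h)=Ph+M(h,h)+O(h^3)$, with $M$ symmetric and bilinear. With square brackets denoting linearized curvatures,

$$(Ph)_{\mu\nu}=\Big(\Box+\frac\alpha2\Big)G_{\mu\nu}[h]+\beta(\eta_{\mu\nu}\Box-\partial_\mu\partial_\nu)R[h].\tag{4}$$

A field is *localized* if it vanishes for $|x|\ge\rho+|t|$, for some $\rho$. A *wave* is a smooth localized solution of $Ph=0$. The *data* of a metric are $u=(u_0,\dots,u_3)$, with $u_j=\partial_t^j(g-\eta)|_{t=0}$. For $\kappa>0$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, put

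$$\|u\|_\kappa=\sum_{j\le3}\ \sum_{|I|\le4-j}\ \sup_x\,\langle x\rangle^{\kappa+j+|I|}\,|\partial_x^Iu_j| .$$

We call a wave $h$ with data $v$ *integrable* if there are exact solutions $g_\epsilon$ on a slab $|t|\le t_*$ with $g_0=\eta$ and $\partial_\epsilon g_\epsilon|_{0}=h$, whose data satisfy

$$\|u(\epsilon)-\epsilon v\|_\kappa=o(\epsilon)\quad\text{for some }\kappa>0.\tag{5}$$

Thus we require asymptotic flatness at an arbitrarily slow power rate.

Let $\mathfrak p$ be the ten-dimensional space of Killing fields of $\eta$. For $\xi\in\mathfrak p$ and waves $h,k$ we define

$$B_\xi(h,k)=2\int_{t=0}M^{0\nu}(h,k)\,\xi_\nu\,d^3x,\qquad Q_\xi(h)=B_\xi(h,h),\tag{6}$$

and regard $B(h,k)$ and $Q(h)$ as elements of $\mathfrak p^*$. The following sections prove two theorems.

**Theorem 1.** *Let $\alpha=0$. For a wave $h$ the following are equivalent.*

*(a) $Q(h)=0$.*

*(b) $h$ is integrable.*

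*(c) There is $\rho>0$ with the following property. For every $t_*>0$ and $r\ge6$ there are exact solutions $g_\epsilon$ on $|t|\le t_*$, defined for small $\epsilon$ and jointly $C^r$ in $(\epsilon,t,x)$, such that $g_0=\eta$, $\partial_\epsilon g_\epsilon|_0=h$, and $g_\epsilon=\eta$ for $|x|\ge\rho+|t|$.*

**Theorem 2.** *Let $\alpha\ne0$. Then every wave is integrable, on any slab.*

Clearly (c) implies (b).

### Constraint equations

The identity $\nabla_\mu E^{\mu\nu}=0$ expresses $\partial_t\mathcal E^0{}_\mu$ through terms with at most four time derivatives. Hence $\mathcal E^0{}_\mu$ contains at most three, and its value at $t=0$ is a function $C_\mu(u)$ of the data. The constraints are $C(u)=0$.

To linearize them, set $\Sigma_{ij}=G_{ij}[h]+\beta\delta_{ij}R[h]$. Using $\partial_tG_{0\nu}[h]=\partial_iG_{i\nu}[h]$ in Eq. (4), we find

$$\begin{aligned}(Ph)_{00}&=(\Delta+\tfrac\alpha2)\,G_{00}[h]-\partial_i\partial_j\Sigma_{ij},\\ (Ph)_{0j}&=(\Delta+\tfrac\alpha2)\,G_{0j}[h]-\partial_i\dot\Sigma_{ij}.\end{aligned}\tag{7}$$

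Fix a ball $\mathbb B$ centered at the origin and a large integer $s$. Let $H_0^k$ be the space of $H^k$ functions supported in $\overline{\mathbb B}$. Let $\mathcal X$ consist of the data with $u_j\in H_0^{s-j}$, and put $\mathcal Y=(H_0^{s-4})^4$. Each term of $C$ is a smooth function of $u_0$ times a product of factors $\partial^I_xu_j$ with $\sum(j+|I|)\le4$. Therefore $C:\mathcal X\to\mathcal Y$ is smooth near $0$. We define the moments $\pi f\in\mathfrak p^*$ by

$$(\pi f)(\xi)=\int_{t=0}f_\mu\xi^\mu\,d^3x .$$

At $t=0$, the component $\xi^0$ is an arbitrary affine function and $\xi^j$ is an arbitrary Euclidean Killing field.

We use the Bogovskii-type operators of Mao, Oh and Tao [12, Sec. 2.2]. These bounded linear operators give symmetric solutions of two equations:

- $\partial_i\partial_jU_{ij}=f$ with $U\in H_0^{k+2}$, whenever $f\in H^k_0$ is orthogonal to the affine functions;
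- $\partial_iU_{ij}=f_j$ with $U\in H_0^{k+1}$, whenever $f_j\in H_0^k$ is orthogonal to the Euclidean Killing fields.

Take data with $u_0=u_1=0$ and with $u_2,u_3$ purely spatial. At $t=0$ we then have $G_{0\mu}[h]=0$, $\Sigma=A(u_2)$ and $\dot\Sigma=A(u_3)$, where

$$A(a)_{ij}=\tfrac12a_{ij}+(\beta-\tfrac12)\,\delta_{ij}\,a_{kk}.$$

The map $A$ is invertible because $\beta\ne1/3$. By Eq. (7), we obtain for every $\alpha$ a bounded operator

$$\mathcal S:\ker\pi\to\mathcal X,\qquad DC(0)\,\mathcal Sy=y.\tag{8}$$

### Evolution of the data

We next show that solutions of the constraints give spacetimes with a prescribed first-order term. The reduction is a variant of that of Noakes [13].

**Lemma 1.** *Fix $t_*$ and $r\ge6$. Let $g^*_\epsilon$ be metrics on $|t|\le t_*$ with sufficiently many bounded derivatives in $(\epsilon,t,x)$. Suppose that $g_0^*=\eta$, that $h=\partial_\epsilon g^*_\epsilon|_0$ solves $Ph=0$, and that the data of each $g_\epsilon^*$ solve $C=0$. Then for small $\epsilon$ there is a $C^r$ family of exact solutions $g_\epsilon$ on the slab, with the same data and with $\partial_\epsilon g_\epsilon|_0=h$. If $g^*_\epsilon=\eta$ for $|x|\ge\rho+|t|$, the same holds for $g_\epsilon$.*

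*Proof.* Let $H_\mu$ be $g_{\mu\nu}g^{\rho\sigma}\Gamma^\nu_{\rho\sigma}$ minus the same expression for $g^*_\epsilon$. Put $D_{\mu\nu}=\nabla_{(\mu}H_{\nu)}-\frac12g_{\mu\nu}\nabla^\rho H_\rho$. For unknowns $(g,T,\phi)$ we impose

$$\begin{gathered}G_{\mu\nu}-D_{\mu\nu}=T_{\mu\nu},\qquad \Box\phi=m_0^2\phi,\\ (\Box+\tfrac\alpha2)T_{\mu\nu}+\beta(m_0^2g_{\mu\nu}-\nabla_\mu\nabla_\nu)\phi+q_{\mu\nu}(T)=0 .\end{gathered}\tag{9}$$

Their initial values and first time derivatives are those of $g^*_\epsilon$, its Einstein tensor and its scalar curvature.

After the first two equations are differentiated once, Eq. (9) becomes a diagonal system

$$g^{\rho\sigma}\partial_\rho\partial_\sigma U=F(\epsilon,t,x,U,\partial U),\qquad U=(g,\partial g,T,\phi,\partial\phi).$$

Such systems have unique local solutions, finite propagation speed, and differentiable dependence on data and parameters [14]. At $\epsilon=0$ the solution is $(\eta,0,0)$, so for small $\epsilon$ it exists on the whole slab. The support statement follows from finite propagation speed. The triple $(h,G[h],R[h])$ solves the $\epsilon$-derivative of Eq. (9) at $\epsilon=0$ with the correct initial values. By uniqueness, $\partial_\epsilon g_\epsilon|_0=h$.

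It remains to recover Eq. (2). The trace of the last equation in (9) gives $(\Box+\frac\alpha2)(\phi+\operatorname{tr}T)=0$, with zero initial data. Hence $\phi=-\operatorname{tr}T=R+\operatorname{tr}D$. Substituting $G=T+D$ in Eq. (2) yields

$$E_{\mu\nu}=(\Box+\tfrac\alpha2)D_{\mu\nu}-\beta(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\operatorname{tr}D+q_{\mu\nu}(D).\tag{10}$$

Set $Z_\nu=\nabla^\mu D_{\mu\nu}$, so that $\Box H_\nu=2Z_\nu-R_\nu{}^\mu H_\mu$. We take the divergence of Eq. (10) and use $\nabla^\mu(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f=-R_\nu{}^\mu\nabla_\mu f$. This shows that $\Box Z$ is linear in $H$, $\nabla H$ and $\nabla^2H$. Thus $(H,\nabla H,Z)$ obeys a homogeneous linear wave system.

The first equation in (9) determines $\partial_t^2g$ and $\partial_t^3g$ at $t=0$. It is also satisfied by $g_\epsilon^*$ and its Einstein tensor, so $g-g^*_\epsilon=O(t^4)$. It follows that $H=O(t^3)$, $D=O(t^2)$ and $Z=O(t)$. At $t=0$, Eq. (10) now reduces to

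$$E^0{}_\nu=g^{00}\partial_t^2D^0{}_\nu=g^{00}\partial_tZ_\nu ,$$

and the left side vanishes by the constraints. The linear system therefore has zero data. We conclude that $H=0$, $D=0$ and $E=0$. ∎

## Looking for obstructions

In this section and the next, $\alpha=0$.

### Necessity of the charge conditions

Let $h$ be integrable. Every term of $C$ now has $\sum(j+|I|)=4$. For small $\|u\|_\kappa$ this gives

$$\begin{aligned}|D^2C(0)(u,u')|&\le c\,\|u\|_\kappa\|u'\|_\kappa\,\langle x\rangle^{-4-2\kappa},\\ \big|C(u)-DC(0)u-\tfrac12D^2C(0)(u,u)\big|&\le c\,\|u\|_\kappa^3\,\langle x\rangle^{-4-3\kappa}.\end{aligned}$$

Both bounds are integrable against $\xi=O(\langle x\rangle)$. By Eq. (7), $\xi^\mu(DC(0)u)_\mu$ is the spatial divergence of a field of size $O(|x|^{-2-\kappa})$, so its integral is zero. Finally, $Ph=0$ implies $\frac12D^2C(0)(v,v)_\mu=M^0{}_\mu(h,h)$. Using Eq. (5), we obtain

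$$0=\lim_{\epsilon\to0}\epsilon^{-2}\,\pi C(u(\epsilon))=\tfrac12Q(h).$$

Thus (b) implies (a).

### The charges and the symplectic form

For waves $h,k$, the second-order Bianchi identity gives $\partial_\mu M^{\mu\nu}(h,k)=0$. The charges can therefore be computed on any spacelike hyperplane, and the condition $Q(h)=0$ is Poincaré invariant.

Choose a smooth $\chi(t)$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. For waves $k,l$, the field $P(\chi l)$ has compact support, and we define

$$\Omega(k,l)=\int k\cdot P(\chi l)\,d^4x .$$

Put $X=\chi\xi$. Conservation of the charges gives $B_\xi(h,k)=\int M(h,k)\cdot\mathcal L_X\eta$. The third variation of the action is symmetric, so this equals $\int k\cdot M(h,\mathcal L_X\eta)$. Covariance of $\mathcal E$ gives

$$2M(h,\mathcal L_X\eta)+P(\mathcal L_Xh)=\mathcal L_X(Ph)=0 .$$

The difference $\mathcal L_Xh-\chi\mathcal L_\xi h$ has compact support. It drops out after integration by parts, because $P$ is symmetric and $Pk=0$. We arrive at

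$$B_\xi(h,k)=-\tfrac12\,\Omega(k,\mathcal L_\xi h).\tag{11}$$

This is the familiar relation between second-order charges and canonical energy [15]. The same integration by parts shows that $\Omega(k,\mathcal L_Y\eta)=0$ for localized $Y$. Hence the charges are invariant under localized gauge transformations.

We also need to know when $\Omega$ is degenerate. Let $\psi^{\mu\rho\nu\sigma}$ be smooth, compactly supported, and have the symmetries of the Riemann tensor. Then $f^{\mu\nu}=\partial_\rho\partial_\sigma\psi^{\mu\rho\nu\sigma}$ is symmetric and conserved. With the retarded and advanced inverses $\Box_\pm^{-1}$, put

$$k_\pm=\Box_\pm^{-2}\Big(-2f+\frac{1-2\beta}{1-3\beta}\,\eta\operatorname{tr}f\Big).$$

We have $G[-2f+\eta\operatorname{tr}f]=\Box f$ and $P(\varphi\eta)=(1-3\beta)(\eta\Box-\partial\partial)\Box\varphi$. These identities give $Pk_\pm=f$, so $k=k_+-k_-$ is a wave. We write $P(\chi l)=P((\chi-1)l)$ in the retarded term and integrate by parts in both terms. The result is

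$$\Omega(k,l)=-\int f\cdot l=\tfrac12\int\psi\cdot\mathrm{Riem}[l].$$

Since $\psi$ is arbitrary, Eq. (11) implies

$$B_\xi(h,k)=0\ \text{ for all waves }k\quad\Longrightarrow\quad\mathcal L_\xi\,\mathrm{Riem}[h]=0 .\tag{12}$$

### Symmetries of a wave

By Eq. (12), the ten charges can fail to be independent only at a wave with a continuous symmetry. We show that such a symmetry must be a rotation.

**Lemma 2.** *Let $h$ be a wave with $W=\mathrm{Riem}[h]\neq0$. Let $K$ be the identity component of the group of Poincaré transformations preserving $W$. Then $K$ is compact, and in a suitable inertial frame it is a subgroup of $SO(3)$.*

*Proof.* Equations (3) and (4) give $\Box R[h]=0$ and $\Box^2G[h]=0$. By the Bianchi identity, $\Box W$ is linear in second derivatives of the Ricci tensor, so $\Box^3W=0$. Let $W'$ be the last nonzero tensor among $W$, $\Box W$, $\Box^2W$. It is a $K$-invariant localized solution of the wave equation. Its Fourier amplitude $a(p)$ on the future light cone is continuous for $p\ne0$, rapidly decreasing, and not identically zero.

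Invariance under $x\mapsto\Lambda x+b$ implies $|a(p)|\le c\|\Lambda\|^4|a(\Lambda p)|$. Suppose that $\|\Lambda_n\|\to\infty$ along a sequence in $K$. After passing to a subsequence, $\Lambda_n/\|\Lambda_n\|\to\Lambda_\infty\neq0$. If $\Lambda_\infty p\ne0$, then $|\Lambda_np|\ge c_p\|\Lambda_n\|$ for large $n$, and rapid decrease forces $a(p)=0$. Such $p$ are dense in the cone, which is a contradiction. So the matrices $\Lambda$ are bounded.

Choose $x_0$ with $W'(x_0)\ne0$. Then $|W'(\Lambda x_0+b)|$ is bounded below on $K$. Since $W'$ tends to zero at infinity in $\mathbb R^4$, the vectors $b$ are bounded too. The group $K$ is closed, and hence compact. Averaging over $K$ produces a fixed point and a fixed future timelike vector, which define the required frame. ∎

## Exact waves with a flat exterior

We now prove that (a) implies (c). Assume $Q(h)=0$.

*Choice of gauge.* Suppose two waves have the same linearized curvature. Their difference is then $\mathcal L_X\eta$ for a vector field $X$ on $\mathbb R^4$. This field is Killing on a connected exterior region $|x|>\rho+|t|$. After subtracting that Killing field, we may take $X$ localized.

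If (c) holds for one of the two waves, pulling back by the flow of $\pm\epsilon X$ from a slightly larger slab gives (c) for the other. The charges of the two waves also agree. In particular, (c) holds when $\mathrm{Riem}[h]=0$, and we assume from now on that $\mathrm{Riem}[h]\ne0$.

*Choice of frame.* Statement (c) is Poincaré invariant. Indeed, a slab in one frame meets the region $|x'|\le\rho'+|t'|$ of another in a compact set, and outside that region we extend the metric by $\eta$. By Lemma 2 we may therefore assume $K\subset SO(3)$. Averaging $h$ over $K$ does not change its curvature, so we may also assume that $h$ is $K$-invariant.

*The charges that can be adjusted.* Let $\mathfrak k$ be the Lie algebra of $K$. Let $\mathcal N\subset\mathfrak p^*$ be the space of $K$-invariant covectors that vanish on $\mathfrak k$. By Eq. (12), the range of $k\mapsto B(h,k)$ contains every covector vanishing on $\mathfrak k$. If $B(h,k)\in\mathcal N$, averaging $k$ over $K$ leaves this value unchanged. We can thus choose $K$-invariant waves $k_1,\dots,k_d$ such that the covectors $B(h,k_b)$ form a basis of $\mathcal N$.

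Let $v,v_1,\dots,v_d$ be the data of $h,k_1,\dots,k_d$. Choose $\rho$ so that all these waves vanish for $|x|\ge\rho+|t|$, and let $\mathbb B$ have radius $\rho$. A superscript $K$ will denote the invariant elements of a space. After averaging, $\mathcal S$ maps $(\ker\pi)^K$ into $\mathcal X^K$.

*The remaining charges vanish identically.* Let $u\in\mathcal X^K$ be small. Choose a smooth cutoff $\theta(t)$ supported in $|t|<1$ and equal to $1$ near $t=0$. The metric

$$g=\eta+\theta(t)\sum_{j\le 3}\frac{t^j}{j!}u_j$$

is $K$-invariant and has data $u$. Each $\xi\in\mathfrak k$ is a Killing field of $g$. Hence $\partial_\mu(\mathcal E^\mu{}_\nu\xi^\nu)=0$, whether or not $g$ solves the field equation. This current vanishes for $t\ge1$, so $(\pi C(u))(\xi)=0$. Therefore $C$ maps a neighborhood of $0$ in $\mathcal X^K$ into the closed subspace

$$\mathcal Y_0=\{f\in\mathcal Y^K:\ \pi f\in\mathcal N\}.$$

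*Solution of the constraints.* For $a\in\mathbb R^d$ and $y\in(\ker\pi)^K$, define

$$\mathcal F(\epsilon,a,y)=\epsilon^{-2}\,C\Big(\epsilon\big(v+\textstyle\sum_ba_bv_b\big)+\epsilon^2\mathcal Sy\Big)\in\mathcal Y_0 .\tag{13}$$

The operator $DC(0)$ annihilates $v$ and each $v_b$. By Taylor's formula, $\mathcal F$ extends smoothly to $\epsilon=0$, with

$$\mathcal F_\mu(0,a,y)=y_\mu+M^0{}_\mu(h_a,h_a)\big|_{t=0},\qquad h_a=h+\textstyle\sum_ba_bk_b .$$

Since $Q(h)=0$, the field $y^{(0)}_\mu=-M^0{}_\mu(h,h)|_{t=0}$ lies in $(\ker\pi)^K$. Moreover $\mathcal F(0,0,y^{(0)})=0$. The derivative with respect to $(a,y)$ at this point is

$$(a',y')\longmapsto y'_\mu+2\textstyle\sum_ba'_b\,M^0{}_\mu(h,k_b).$$

Its moments are $\sum_ba'_bB(h,k_b)$, so it is an isomorphism onto $\mathcal Y_0$. The implicit function theorem gives smooth solutions $a(\epsilon)$, $y(\epsilon)$ of $\mathcal F=0$ with $a(0)=0$. We obtain a smooth curve $u(\epsilon)=\epsilon v+O(\epsilon^2)$ in $\mathcal X$ with $C(u(\epsilon))=0$.

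*Passage to spacetime.* With $s$ chosen large in terms of $r$, we apply Lemma 1 to

$$g^*_\epsilon=\eta+\epsilon h+\theta(t)\sum_{j\le3}\frac{t^j}{j!}\big(u(\epsilon)-\epsilon v\big)_j .\tag{14}$$

This gives the family in (c). The radius $\rho$ does not depend on $t_*$ or $r$. Theorem 1 is proved. ∎

## Graviton propagation

We now specialize to the original Nash theory, $\alpha=\beta=0$, and evaluate the criterion.

### Linear modes around Minkowski space

For each nonzero spatial wave vector, a gauge transformation brings $h$ to the form

$$h_{00}=-2\Phi,\qquad h_{0i}=V_i,\qquad h_{ij}=-2\Psi\delta_{ij}+\tau_{ij},$$

with $V$ transverse and $\tau$ transverse and traceless. These amplitudes are gauge invariant. The linearized Einstein tensor is

$$\begin{aligned}G_{00}&=2\Delta\Psi,\qquad G_{0i}=2\partial_i\dot\Psi-\tfrac12\Delta V_i,\\ G_{ij}&=\big(2\ddot\Psi+\Delta(\Phi-\Psi)\big)\delta_{ij}-\partial_i\partial_j(\Phi-\Psi)-\partial_{(i}\dot V_{j)}-\tfrac12\Box\tau_{ij}.\end{aligned}$$

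With $w=\Phi+\Psi$, the equation $\Box G[h]=0$ becomes

$$\Box^2\tau=0,\qquad\Box V=0,\qquad\Box\Psi=0,\qquad\Box w=0,\tag{15}$$

and on solutions $R[h]=-2\Delta w$. There are $4+2+1+1=8$ modes, in agreement with Ref. [7]. The waves of GR are those with $\Box\tau=V=\Psi=w=0$.

The tidal tensor is

$$R_{0i0j}=-\tfrac12\ddot\tau_{ij}+\partial_{(i}\dot V_{j)}+\partial_i\partial_j\Phi+\delta_{ij}\ddot\Psi .$$

For a plane wave, $\Psi$ is thus the breathing amplitude and $w$ the longitudinal amplitude. All six polarizations are present. Localized examples of every type exist:

- $h=-2\Psi\eta$ for a breathing wave;
- $h_{00}=-2w$ for a longitudinal wave;
- the curl of a localized solution of the wave equation for $V$;
- the linearized Cotton tensor of a localized solution of $\Box^2=0$ for $\tau$.

Up to a divergence, the quadratic Lagrangian is

$$-\tfrac12h\cdot Ph=\tfrac14\tau\cdot\Box^2\tau-\tfrac12V\cdot\Delta\Box V+4w\,\Delta\Box\Psi-6\Psi\,\Box^2\Psi .$$

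Let $\omega(a,b)=\int(a\cdot\dot b-\dot a\cdot b)\,d^3x$. Green's identity, applied at each wave vector, gives

$$\Omega(h,h')=\tfrac12\omega(\tau,\Box\tau')+\tfrac12\omega(\Box\tau,\tau')-\omega(V,\Delta V')+4\omega(w,\Delta\Psi')+4\omega(\Psi,\Delta w').\tag{16}$$

By Eq. (11), the energy is

$$\begin{aligned}Q_{\partial_t}(h)=\int d^3x\,\Big[&\tfrac12\big(\dot\tau\cdot\Box\dot\tau+\nabla\tau\cdot\nabla\Box\tau\big)+\tfrac14|\Box\tau|^2\\&+\tfrac12\big(|\nabla\dot V|^2+|\Delta V|^2\big)-4\big(\nabla\dot\Psi\cdot\nabla\dot w+\Delta\Psi\,\Delta w\big)\Big].\end{aligned}\tag{17}$$

### Selection rules

We call a wave *pure* when only one of $\tau,V,\Psi,w$ is nonzero.

**(i) Every GR wave, pure breathing wave and pure longitudinal wave is integrable.** In each case we show that $\Omega(h,\mathcal L_\xi h)=0$.

For a GR wave, $\mathcal L_\xi h$ is again a GR wave, and every term of Eq. (16) vanishes. For a breathing wave, $R[\mathcal L_\xi h]=\xi(R[h])=0$, so $\mathcal L_\xi h$ has no $w$ component. For a longitudinal wave, $G_{0\mu}[h]=0$. Hence $(\mathcal L_\xi G[h])_{00}=0$, and $\mathcal L_\xi h$ has no $\Psi$ component.

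In particular, a GR wave with nonzero curvature is tangent to exact Nash solutions whose exterior is exactly flat. By the rigidity part of the positive energy theorem [16], these solutions are not Ricci flat.

**(ii) No pure vector wave is integrable, and integrable waves do not superpose.** For a pure vector wave, the energy (17) is strictly positive. Next, add a breathing wave to a longitudinal wave with $w=\Psi\neq0$. Each is integrable by (i), but their sum has strictly negative energy.

**(iii) Every wave agrees, on any given bounded region of spacetime, with an integrable wave.** We first construct a wave with zero charges and no continuous symmetry. Let $h_1$ be a GR wave with nonzero curvature. Let $h_0$ be the sum of $h_1$ and its translates by three independent spatial vectors $b_1,b_2,b_3$, chosen so that the four supports are disjoint near $t=0$. By (i), $Q(h_0)=0$.

Suppose that $\xi(x)=Lx+c$ preserves $\mathrm{Riem}[h_0]$. It then preserves each of the four summands near $t=0$, and hence everywhere, because they solve $\Box^3W=0$. It follows that the translations $Lb_1,Lb_2,Lb_3$ preserve $\mathrm{Riem}[h_1]$. By Lemma 2 they vanish. The antisymmetric matrix $L_{\mu\nu}$ then has rank at most one, so $L=0$. Lemma 2 now also gives $c=0$.

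By Eq. (12), there are ten waves $k_b$ for which the $B(h_0,k_b)$ form a basis of $\mathfrak p^*$. The inverse function theorem shows that $Q$ maps the span of $h_0$ and the $k_b$ onto a neighborhood of $0$. By homogeneity, it maps this span onto all of $\mathfrak p^*$. The same is true of any translate of the span.

Given $h$, we can therefore find a wave $k$, supported arbitrarily far away, with $Q(k)=-Q(h)$. Disjointness of the supports near $t=0$ gives $B(h,k)=0$. Thus $Q(h+k)=0$, and Theorem 1 proves (iii). All eight modes and all six polarizations consequently occur in exact solutions with a flat exterior.

## Adding the Einstein-Hilbert term

For $\beta=0$ and $\alpha<0$, the linear equation is $(\Box-m^2)G[h]=0$ with $m^2=-\alpha/2$. Since $G[\mathrm{Ric}[h]]=-\frac12\Box G[h]$, the field $h+2m^{-2}\mathrm{Ric}[h]$ solves the linearized Einstein equation. There are two massless modes and six massive ones, the latter of spin 2 and spin 0 [6]. Their masses coincide: Eq. (3) gives $m_0^2=-\alpha/2$, in place of the value $\alpha/4$ in Ref. [5].

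We now prove Theorem 2, for any $\alpha\ne0$ and $\beta\ne1/3$. The idea is that a Ricci-flat tail can absorb the charges. Let $\mathbb B$ contain the support of the data $v$ of $h$. Choose smooth fields $\sigma_\mu(\lambda)$ supported in $\mathbb B$, linear in $\lambda\in\mathfrak p^*$, with $\pi\sigma(\lambda)=\lambda$.

*Construction of the tail.* Consider metrics $-dt^2+\gamma_{ij}dx^idx^j$ for which, at $t=0$,

$$\gamma_{ij}=(1+\varphi)\delta_{ij},\qquad\dot\gamma_{ij}=\partial_iY_j+\partial_jY_i-\tfrac12\delta_{ij}\partial_kY_k .$$

The linearization of $G^0{}_\mu$ in $(\varphi,Y)$ is $(\Delta\varphi,-\frac12\Delta Y_j)$. For $0<\kappa<1$, the Laplacian on $\mathbb R^3$ is an isomorphism of weighted Hölder spaces $C^{k+2,1/2}_{-\kappa}\to C^{k,1/2}_{-\kappa-2}$ [17]. Taking $k$ large, the implicit function theorem solves $G^0{}_\mu=\sigma_\mu(\lambda)$ for small $\lambda$.

Since $R_{ij}=\frac12\ddot\gamma_{ij}+\cdots$, we can choose $\partial_t^2\gamma$ and $\partial_t^3\gamma$ so that $R_{ij}=\partial_tR_{ij}=0$ at $t=0$. We obtain data $z(\lambda)$ that depend smoothly on $\lambda$, with $z(0)=0$ and $\|z(\lambda)\|_\kappa=O(|\lambda|)$.

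Outside $\mathbb B$ the whole Ricci tensor vanishes at $t=0$. There the contracted Bianchi identity gives first $\partial_tR_{\mu\nu}=0$ and then $\partial_t^2G^0{}_\mu=0$. By Eq. (2), $C(z(\lambda))$ is supported in $\overline{\mathbb B}$.

*Solution of the constraints.* We thus have a smooth map

$$(\epsilon,\lambda,y)\longmapsto C\big(z(\lambda)+\epsilon v+\mathcal Sy\big)\in\mathcal Y,\qquad y\in\ker\pi .$$

At the origin its $y$-derivative is the inclusion of $\ker\pi$. Its $\lambda$-derivative is given by Eq. (7), with $G^0{}_\mu=\sigma_\mu$ and with $\Sigma,\dot\Sigma$ supported in $\overline{\mathbb B}$. The derivative terms in Eq. (7) have zero moments, so

$$\pi\,DC(0)\,z'(0)\lambda=\tfrac\alpha2\,\lambda .$$

The derivative in $(\lambda,y)$ is therefore an isomorphism. We obtain smooth solutions $\lambda(\epsilon)$, $y(\epsilon)$ of the constraints, and both are $O(\epsilon^2)$ because $DC(0)v=0$. The resulting data satisfy Eq. (5). Applying Lemma 1 to the metrics (14) proves Theorem 2. ∎

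The moments of the constraints at second order give

$$\lambda(\epsilon)=-\frac{\epsilon^2}{\alpha}\,Q(h)+O(\epsilon^3).$$

The charges that obstruct a wave in the original theory thus become the source of its long-range field in the modified theory. The factor $1/\alpha$ shows why this mechanism is lost at $\alpha=0$.

## Summary

We have determined which spatially compact linear waves of Nash gravity are tangent to exact isolated solutions. They are precisely the waves whose ten quadratic charges vanish, and the exact solutions can be taken flat outside a spatially compact set. The criterion holds for all actions (1) with $\alpha=0$.

In the original theory, the GR waves considered in Ref. [5] pass this test, as do pure breathing and pure longitudinal waves. Pure vector waves fail it, but every mode occurs in an exact solution when a distant wave compensates its charges. With an Einstein-Hilbert term there is no restriction.

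The solutions are constructed on arbitrarily long finite time intervals, with the allowed amplitude depending on the interval and on the required differentiability. We make no claim about their behavior for infinite time. Waves without compact spatial support and the Weyl-invariant case are not treated.

## References

[1] B. P. Abbott et al., Phys. Rev. Lett. **116**, 061102 (2016); **119**, 141101 (2017).

[2] Y. Choquet-Bruhat and S. Deser, Ann. Phys. **81**, 165 (1973).

[3] A. Nützi, *Solutions of the constraints with controlled decay to Kerr, including Schwartz decay*, arXiv:2603.23484.

[4] J. F. Nash Jr., *An Interesting Equation*, lecture notes; see also M. T. Aadne and Ø. Grøn, arXiv:1702.06833.

[5] P. Channuie, D. Momeni and M. Al Ajmi, *On gravitational wave modes in Nash theory of gravity*, arXiv:1812.01990.

[6] K. S. Stelle, Gen. Rel. Grav. **9**, 353 (1978).

[7] A. Hell and D. Lüst, *Conformal and pure scale-invariant gravities in d dimensions*, arXiv:2506.18775.

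[8] D. G. Boulware, G. T. Horowitz and A. Strominger, Phys. Rev. Lett. **50**, 1726 (1983).

[9] E. Altas and B. Tekin, *Linearization instability for generic gravity in AdS*, arXiv:1705.10234.

[10] R. Avalos, J. H. Lira and N. Marque, *Energy in fourth order gravity*, arXiv:2102.00545.

[11] A. E. Fischer, J. E. Marsden and V. Moncrief, Ann. Inst. H. Poincaré A **33**, 147 (1980); J. M. Arms, J. E. Marsden and V. Moncrief, Ann. Phys. **144**, 81 (1982).

[12] Y. Mao, S.-J. Oh and Z. Tao, *Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties*, arXiv:2308.13031.

[13] D. R. Noakes, J. Math. Phys. **24**, 1846 (1983).

[14] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford University Press, 2009).

[15] S. Hollands and R. M. Wald, Commun. Math. Phys. **321**, 629 (2013).

[16] R. Schoen and S.-T. Yau, Commun. Math. Phys. **79**, 231 (1981); E. Witten, Commun. Math. Phys. **80**, 381 (1981).

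[17] D. A. Lee, *Geometric Relativity* (American Mathematical Society, 2019), Appendix A.
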